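\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\bt}{\beta}
\newcommand{\bs}{\beta_{\ast}}
\newcommand{\s}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}^*}
\newcommand{\fw}{\mathfrak{w}^*}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rad}{\mathrm{rad}}
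\newcommand{\Var}{\mathrm{Var}}

\title{\textsc{\Large Sharp Asymptotics for the Spectral Gap of the Metropolis Dynamics for the GREM}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.5cm}

\begin{abstract}
We determine the exponential rate of the inverse spectral gap of the Metropolis dynamics for the Generalized Random Energy Model, for any number of levels, any parameters and any temperature. With two or more levels, the rate is strictly smaller than the upper bound of Nascimento and Fontes. We also find the second term of the logarithm of the inverse gap. It equals $-\kappa\,(N^d\log N)^{1/(d+1)}$, where $\kappa$ is explicit and $d$ counts the levels from the slowest one to the last. The proofs use a level-by-level Poincar\'e inequality and a matching bottleneck.
\end{abstract}

\section{Introduction and Main Result}

Derrida's Generalized Random Energy Model (GREM) \cite{D} is a mean field spin glass whose energies are correlated through a tree. We follow the notation of \cite{NF}. Fix $k\geq1$ and positive numbers $p_1,\dots,p_k$ and $a_1,\dots,a_k$ with $\sum p_j=\sum a_j=1$. Put $N_j=\lfloor p_jN\rfloor$ for $j<k$ and $N_k=N-\sum_{j<k}N_j$. A configuration in $\Sg_N=\{-1,+1\}^N$ is split into levels, $\s=(\s_1,\dots,\s_k)$ with $\s_j\in\Sg_{N_j}$. Given independent centered Gaussian variables $E^{(j)}_{\s_1\cdots\s_j}$ of variance $N$, the Hamiltonian and the Gibbs measure at inverse temperature $\bt>0$ are
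\[
 \cH(\s)=-\sum_{j=1}^k\sqrt{a_j}\,E^{(j)}_{\s_1\cdots\s_j},\qquad \pi_N(\s)=\frac{e^{-\bt\cH(\s)}}{Z_N}.
\]
The case $k=1$ is the Random Energy Model (REM).

\paragraph{Ground state.}
Let $\bs=\sqrt{2\log2}$, $P_j=p_1+\dots+p_j$, $\fm=\bt(\sqrt{a_1},\dots,\sqrt{a_k})$ and
\[
 \Psi_k=\Big\{x\in\R^k:\ \sum_{l\leq m}x_l^2\leq\bs^2P_m\text{ for }1\leq m\leq k\Big\}.
\]
Let $\fw$ maximize $\langle\fm,\cdot\rangle$ on $\Psi_k$. Then $\langle\fm,\fw\rangle$ is the almost sure limit of $N^{-1}\max_\s(-\bt\cH(\s))$; see \cite{CCP,BK}.

\paragraph{Dynamics.}
The Metropolis dynamics is the continuous-time Markov chain that jumps from $\s$ to each $\s'$ at Hamming distance one at rate
\[
 \mathrm P(\s,\s')=\frac1N\exp\big(-\bt[\cH(\s')-\cH(\s)]^+\big).
\]
It is reversible for $\pi_N$. We write $\lambda_N$ for its spectral gap.

For the REM, Fontes, Isopi, Kohayakawa and Picco \cite{FIKP} proved that $-N^{-1}\log\lambda_N\to\bt\bs$ almost surely. They also gave bounds on the lower order terms, which they described as possibly not sharp. For the GREM, Nascimento and Fontes \cite{NF} proved that
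\begin{equation}\label{NFbound}
 \limsup_{N\uparrow\infty}-\frac1N\log\lambda_N\leq\langle\fm,\fw\rangle\qquad\p\text{-a.s.},
\end{equation}
and suggested that this is not sharp at low temperature. To our knowledge, \eqref{NFbound} is the best bound available for $k\geq2$, and the existence of the limit was open.

We find the limit and the next term. For $1\leq j\leq k$ define
\begin{equation}\label{Theta}
 \Theta_j(x)=\sum_{l\geq j}\fm_lx_l-\frac12\min_{j\leq m\leq k}\Big\{\bs^2(P_m-P_j)+\sum_{l>m}x_l^2\Big\},
 \qquad \gamma_j=\max_{x\in\Psi_k}\Theta_j(x).
\end{equation}
With $d=k-j+1$, let $h_j=(N^d\log N)^{1/(d+1)}$ and
\begin{equation}\label{kappa}
 \kappa_j=\left(\frac{54\,(2\bt^2)^d\,a_j\cdots a_k}{(d+1)(d+2)^{d+2}}\right)^{1/(d+1)}\quad\text{if }j<k,
 \qquad\kappa_k=\bt\sqrt{a_k}.
\end{equation}

\begin{teo}\label{Thm}
Let $\bt>0$, let $\gamma=\max_j\gamma_j$, and let $j^*$ be the largest $j$ with $\gamma_j=\gamma$. Then, $\p$-almost surely,
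\begin{equation}\label{main}
 -\log\lambda_N=\gamma N-(\kappa_{j^*}+o(1))\,h_{j^*}.
\end{equation}
In particular, $\lim_{N\uparrow\infty}-N^{-1}\log\lambda_N=\gamma$.
\end{teo}

We make several remarks.
\begin{enumerate}
\item The rate is explicit. Call $m$ \emph{admissible} if $\bt^2(a_{m+1}+\dots+a_{m'})\leq\bs^2(P_{m'}-P_m)$ for all $m'>m$; the index $k$ always is. Let $M_{j,m}=\max_{x\in\Psi_k}\sum_{l=j}^m\sqrt{a_l}\,x_l$. This is the ground state value of the GREM formed by the levels $j,\dots,m$, with $p_j$ replaced by $P_j$. By Lemma \ref{Lvar},
\begin{equation}\label{explicit}
 \gamma_j=\max_{m\geq j\text{ admissible}}\Big\{\bt M_{j,m}+\frac{\bt^2}2\sum_{l>m}a_l-(P_m-P_j)\log2\Big\}.
\end{equation}
The same lemma shows that $\gamma<\langle\fm,\fw\rangle$ for every $k\geq2$ and every $\bt>0$. So \eqref{NFbound} is sharp only for the REM. For large $\bt$ we have $j^*=1$ and $\gamma=\langle\fm,\fw\rangle-(1-p_1)\log2$.

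\item Let $t_{\rm mix}$ be the time needed to come within total variation distance $1/4$ of $\pi_N$ from the worst initial configuration. Then $\log2\leq\lambda_Nt_{\rm mix}\leq\log(4/\min\pi_N)$; see \cite[Chapter 20]{LP}. The right-hand side is almost surely $O(N)$, so \eqref{main} also holds for $\log t_{\rm mix}$. It holds for the heat-bath dynamics as well, whose rates are within a factor $2$ of ours.

\item The second term is new already for the REM, where \eqref{main} reads
\[
 -\log\lambda_N=\bt\bs N-(\bt+o(1))\sqrt{N\log N}.
\]
For $k=2$ we have $\gamma_2=\bt\bs\sqrt{a_2}$ and, in the cascading case $a_1>p_1$,
\[
 \gamma_1=\bt\bs\sqrt{a_1p_1}+
 \begin{cases}\bt^2a_2/2,&\bt\leq\bs\sqrt{p_2/a_2},\\
 \bt\bs\sqrt{a_2p_2}-p_2\log2,&\bt\geq\bs\sqrt{p_2/a_2}.\end{cases}
\]
The correction is $\bt\sqrt{a_2N\log N}$ if $\gamma_2\geq\gamma_1$, and $(\frac9{32}\bt^4a_1a_2N^2\log N)^{1/3}$ otherwise. When $a_2>a_1p_1$, both cases occur as $\bt$ varies.

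\item Informally, a trap of level $j$ is a subcube obtained by fixing $\s_1,\dots,\s_j$. It has $2^{N_{j+1}+\dots+N_k}$ parallel exits, and $e^{\gamma_jN}$ is the largest weight per exit that such a trap can have, relative to the earlier levels. The escape is accelerated by rare exits that lead along chains of favorable values of level $j+1$. The gaps in these chains are bridged by favorable values of level $j+2$, and so on. This produces the scale $h_j$.

\item The competition between the depth of a first level trap and the entropy of the second level was identified by Fontes and Gayrard \cite{FG}, for a hierarchical random hopping dynamics of the cascading $2$-GREM; see \cite{FFZ} for the non-cascading case. The time scale in \cite{FG} below the fine tuning temperature has the low temperature exponent $\gamma_1$ above. For other aspects of the Metropolis dynamics of the REM, see \cite{MP} (uniform initial law) and \cite{CW,G} (aging). Bottlenecks in $p$-spin models are studied in \cite{BJ,KW}. We borrow two ideas, both in Section \ref{SecUp}: avoiding high energies by means of many independent paths \cite{FIKP,NF}, and counting configurations with a prescribed energy profile \cite{CCP,NF}.
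\end{enumerate}

Section \ref{SecThm} reduces Theorem \ref{Thm} to two propositions, which are proved in Sections \ref{SecUp} and \ref{SecLow}. The appendix contains standard tail bounds and the analysis of \eqref{Theta}.

\section{Proof of Theorem \ref{Thm} -- Traps and scales}\label{SecThm}

Let $\T_l=\Sg_{N_1}\times\dots\times\Sg_{N_l}$ be the set of \emph{prefixes} of length $l$, with $\T_0=\{\varnothing\}$. It is a hypercube, with Hamming distance $\dist$; paths are nearest neighbor paths. For $\eta\in\T_l$, let $[\eta]$ be the set of configurations that begin with $\eta$. Its size is $D_l=2^{N_{l+1}+\dots+N_k}$. Let $\eta^-\in\T_{l-1}$ be the parent of $\eta$. Prefixes with the same parent are \emph{siblings}. A function on $\T_l$ is also regarded as a function of longer prefixes. Set
\[
 Y_l(\eta)=\bt\sqrt{a_l}\,E^{(l)}_\eta,\qquad v_l=\bt^2a_lN,\qquad S_l=Y_1+\dots+Y_l,\qquad S=S_k=-\bt\cH .
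\]
Thus $Y_l$ has variance $v_l$. For $A\subset\Sg_N$ and $f:\Sg_N\to\R$, let
\[
 Z(A)=\sum_{\s\in A}e^{S(\s)},\qquad
 \cE_A(f)=\sum_{\{\s,\s'\}\subset A,\ \dist(\s,\s')=1}e^{S(\s)\wedge S(\s')}(f(\s)-f(\s'))^2,
\]
and $\cE=\cE_{\Sg_N}$. The variational formula for the gap is
\begin{equation}\label{var}
 \lambda_N=\min_{f\text{ nonconstant}}\frac{\cE(f)}{N Z_N\Var_{\pi_N}(f)}.
\end{equation}

We say \emph{eventually} for ``almost surely, for all large $N$''. Such statements always come from the Borel--Cantelli lemma, so the joint law of the environments for different $N$ is irrelevant. The positive constants $c,C$ and all asymptotic symbols are deterministic and uniform in prefixes, paths and functions. They may depend on the parameters of the model and, unless stated otherwise, on the small parameters $\eps,\delta$ below.

When $j$ is fixed we write $d=k-j+1$, $h=h_j$, $G=\kappa_jh_j$ and $L=\frac2{d+1}\log N$. Note that $\sqrt N=o(h)$ and $h\leq N^{1-c}$. We have $(N/h)^{d-1}=h^2/(N\log N)$, so
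\begin{equation}\label{scales}
 R\asymp(N/h)^{d-1}\quad\Longrightarrow\quad\log(N/R)\sim L,\qquad R\log N\asymp h^2/N\leq hN^{-c}.
\end{equation}
The constants \eqref{kappa} arise from the functions
\[
 \Lambda_l(y)=\frac{27}{(k-l+3)^{k-l+3}}\;y^{-(k-l+2)}\prod_{i>l}2v_i,\qquad y>0.
\]
We have $\Lambda_k(y)=y^{-2}$ and, by differentiation, for $l<k$,
\begin{equation}\label{rec}
 \Lambda_l(y)=\max_{z\geq y}\frac{2v_{l+1}(z-y)}{z^2}\,\Lambda_{l+1}(z),\quad\text{attained at }z=\frac{k-l+3}{k-l+2}\,y .
\end{equation}
Definition \eqref{kappa} says that
\begin{equation}\label{Gdef}
 2v_jL\,\Lambda_j(G)=1\quad\text{if }j<k,\qquad G^2=v_k\log N\quad\text{if }j=k.
\end{equation}

\begin{prop}\label{PropUp}
For every $\eps\in(0,1/2)$, eventually $-\log\lambda_N\leq\max_j\{\gamma_jN-(1-2\eps)\kappa_jh_j\}$.
\end{prop}

\begin{prop}\label{PropLow}
For every $j$ and every $\delta\in(0,1)$, eventually $-\log\lambda_N\geq\gamma_jN-(1+2\delta)\kappa_jh_j$.
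\end{prop}

Since $h_j=o(N)$ and $h_{j+1}=o(h_j)$, the maximum in Proposition \ref{PropUp} is attained at $j^*$ for large $N$. Letting $\eps,\delta\downarrow0$ along sequences gives Theorem \ref{Thm}.

\section{Proof of Proposition \ref{PropUp}}\label{SecUp}

We decompose the variance along the tree and bound each level separately. A rough inequality handles most prefixes. For the few deepest traps we construct better escape routes.

\paragraph{Step 1 -- A Poincar\'e inequality for one level.}
Call $\s$ \emph{$l$-good} if $Y_l(\s)+\dots+Y_k(\s)\geq-K\sqrt N$. If the constant $K$ is large enough, then eventually the following hold for every $l$.
\begin{itemize}
\item[(G1)] If $\eta\in\T_{l-1}$ and $\s,\s'\in[\eta]$ satisfy $\dist(\s,\s')\leq3$, then $\s$ and $\s'$ are joined in $[\eta]$ by a path of length between $2$ and $5$ whose interior points are $l$-good.
\item[(G2)] Every prefix in $\T_l$ has at least $N_l/2$ siblings at distance one with $Y_l\geq-K\sqrt N$.
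\end{itemize}
Indeed, put $\vartheta=e^{-K^2/2\bt^2}$. For each coordinate $i$ of level $l$ at which $\s$ and $\s'$ agree, consider the path that flips $i$, then flips the coordinates where they differ, and then flips $i$ back. Interior points of different paths differ in level $l$, so these paths are good independently. Hence (G1) fails with probability at most $2^N(N+1)^3(4\vartheta)^{N_l-3}$. Also, (G2) fails with probability at most $4^N\vartheta^{N_l/2}$.

By (G1) with $\s'=\s$, we may choose an $l$-good neighbor $\phi_l\s$ of $\s$ with the same prefix of length $l-1$. Let $\phi_{k+1}$ be the identity. For $f:\Sg_N\to\R$ define
\[
 f_\eta=\frac1{D_l}\sum_{\s\in[\eta]}f(\phi_{l+1}\s),\qquad\eta\in\T_l,\quad0\leq l\leq k.
\]
In particular $f_\s=f(\s)$.

\begin{lem}\label{Lbulk}
Eventually, for all $l$, all $\eta\in\T_{l-1}$ and all $f$,
\[
 \sum_{\tau:\,\tau^-=\eta}D_l\,e^{S_{l-1}(\eta)+(Y_l(\tau)\wedge0)}(f_\tau-f_\eta)^2\leq e^{C\sqrt N}\cE_{[\eta]}(f).
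\]
\end{lem}

\begin{proof}
By Jensen's inequality,
\[
 D_l(f_\tau-f_\eta)^2\leq2\sum_{\s\in[\tau]}(f(\phi_{l+1}\s)-f(\phi_l\s))^2+2\sum_{\s\in[\tau]}(f(\phi_l\s)-f_\eta)^2 .
\]
The graph Laplacian of the cube $[\eta]$ has gap $2$, and $f_\eta$ is the mean of $f\circ\phi_l$ on this cube. Hence
\[
 2\sum_{\s\in[\eta]}(f(\phi_l\s)-f_\eta)^2\leq\sum_{\{\s,\s'\}\subset[\eta],\ \dist(\s,\s')=1}(f(\phi_l\s)-f(\phi_l\s'))^2 .
\]
Use (G1) to join $\phi_{l+1}\s$ to $\phi_l\s$, and $\phi_l\s$ to $\phi_l\s'$. On a path of the first kind, with $\s\in[\tau]$, we have $S\geq S_{l-1}(\eta)+(Y_l(\tau)\wedge0)-K\sqrt N$. On a path of the second kind we have $S\geq S_{l-1}(\eta)-K\sqrt N$. Each path has at most five edges, and each edge is used at most $N^C$ times. The Cauchy--Schwarz inequality along the paths gives the claim.
\end{proof}

\paragraph{Step 2 -- Deep traps.}
Fix $j$. For $\tau\in\T_j$ let
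\[
 T(\tau)=\frac1{D_j}\sum_{\s\in[\tau]}\exp\Big(Y_j(\tau)^++\sum_{l>j}Y_l(\s)\Big),
\]
so that
\begin{equation}\label{ZT}
 Z([\tau])=D_j\,e^{S_{j-1}(\tau)+(Y_j(\tau)\wedge0)}\,T(\tau).
\end{equation}
Call $\tau$ \emph{deep} if $T(\tau)>e^{\gamma_jN-2G}$. The \emph{profile} $x(\s)$ of a configuration is given by $x_l(\s)=0$ for $l<j$ and $x_l(\s)=N^{-1}\lfloor(E^{(l)}_{\s_1\cdots\s_l})^+\rfloor$ for $l\geq j$. Put
\[
 \Delta(\tau)=\frac N2\min_{\s\in[\tau]}\min_{m\geq j}\Big(\bs^2P_m-\sum_{l\leq m}x_l(\s)^2\Big).
\]
These variables are independent for different $\tau$. If $\Delta(\tau)\leq t$, then for some $m\geq j$, one of the $|\T_m|/|\T_j|$ descendants of $\tau$ in $\T_m$ carries a chi-square variable, with at most $k$ degrees of freedom, that is at least $N\bs^2P_m-2t$. Therefore
\begin{equation}\label{slack}
 \p(\Delta(\tau)\leq t)\leq N^Ce^t/|\T_j|,\qquad|t|\leq N.
\end{equation}

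\begin{lem}\label{Ldeep}
Eventually:
\begin{itemize}
\item[(a)] $T(\tau)\leq N^Ce^{\gamma_jN}$ for all $\tau\in\T_j$;
\item[(b)] every deep $\tau$ satisfies $Y_j(\tau)\geq cN$ and $\Delta(\tau)\leq h\log N$;
\item[(c)] distinct deep prefixes are at distance greater than $4h$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{slack}, eventually $\Delta\geq-C\log N$ everywhere. All profiles then lie within distance $C\log N/N$ of $\Psi_k$, in a deterministic set of $O(N^k)$ points.

Fix $\tau$ and such a point $x$. Let $\cN_l$ count the descendants of $\tau$ in $\T_l$ whose profile agrees with $x$ at the levels $j+1,\dots,l$; thus $\cN_j=1$. Given $\cN_{l-1}$, the variable $\cN_l$ is binomial with mean at most $\cN_{l-1}2^{N_l}e^{-Nx_l^2/2}$. By \eqref{chernoff}, outside an event of probability $e^{-N^2}$,
\[
 \cN_l\leq N^2\max\big(1,\ \cN_{l-1}2^{N_l}e^{-Nx_l^2/2}\big).
\]
So eventually $\cN_k\leq N^{2k}\max_{m\geq j}\prod_{l>m}2^{N_l}e^{-Nx_l^2/2}$ for all $\tau$ and $x$. Summing over profiles gives
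\begin{equation}\label{Tprofile}
 T(\tau)\leq N^C\max_{\s\in[\tau]}e^{N\Theta_j(x(\s))}.
\end{equation}
Since $\Theta_j$ is locally Lipschitz, (a) follows.

By Lemma \ref{Lvar} and compactness, $\Theta_j(x)\leq\gamma_j-c$ whenever $x$ is close enough to $\Psi_k$ and $|x_j|$ is small enough. With \eqref{Tprofile}, this gives the first part of (b). Suppose next that $\Delta(\tau)>h\log N$, and let $x=x(\s)$ with $\s\in[\tau]$. Replacing $x_j$ by $(x_j^2+2\Delta(\tau)/N)^{1/2}$ keeps $x$ in $\Psi_k$ and increases $\Theta_j$ by at least $c\Delta(\tau)/N$. Thus $N\Theta_j(x)\leq\gamma_jN-ch\log N$, and $\tau$ is not deep.

Finally, by \eqref{slack} and independence, the probability that two prefixes within distance $4h$ both have $\Delta\leq h\log N$ is at most $(N+1)^{4h}N^Ce^{2h\log N}/|\T_j|\leq e^{-cN}$.
\end{proof}

\paragraph{Step 3 -- Bridges.}
Define
\[
 y_j=(1-\eps)G,\qquad u_l=y_{l+1}=\frac{k-l+3}{k-l+2}\,y_l\quad(j\leq l<k),\qquad u_k=y_k,
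\]
and
\[
 \rho_l=\big\lfloor2v_l(y_l-y_{l-1})/u_l^2\big\rfloor\quad(j<l\leq k),\qquad R_l=\rho_{l+1}\cdots\rho_k,\qquad R_k=1.
\]
Then $\rho_l\asymp N/h$, and downward induction using \eqref{rec} gives
\begin{equation}\label{Rl}
 R_l\sim\Lambda_l(y_l)\,u_l^2 .
\end{equation}
For a path $\omega$ in $\T_l$, let $[\omega]$ be the union of the sets $[\eta]$ over its points $\eta$.

\begin{lem}\label{Lbridge}
Eventually the following holds for $j\leq l\leq k$ and all $b\in\R$. Let $\omega=(\omega^0,\dots,\omega^\ell)$ be a self-avoiding path in $\T_l$ with $1\leq\ell\leq R_l$. Suppose that $S_l\geq b$ on $\omega$, and $S_l\geq b+u_l$ at both ends. Then, for all $f$,
\[
 D_l\,e^{b+y_l}(f_{\omega^0}-f_{\omega^\ell})^2\leq e^{o(h)}\cE_{[\omega]}(f).
\]
\end{lem}

\begin{proof}
For $l=k$ the path is one edge, of weight at least $e^{b+y_k}$. Let $l<k$, and assume the claim for $l+1$. Fix deterministic times $0=t_0<\dots<t_n=\ell$ with $n\leq\rho_{l+1}$ and $t_{i+1}-t_i\leq R_{l+1}$. Let $\Xi$ be the set of $\xi\in\Sg_{N_{l+1}}$ such that $Y_{l+1}(\omega^t\xi)\geq0$ for all $t$, and $Y_{l+1}(\omega^{t_i}\xi)\geq u_{l+1}$ for all $i$. Each $\xi$ belongs to $\Xi$ independently, with probability at least
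\[
 2^{-R_l-1}\,\p(Y_{l+1}\geq u_{l+1})^{\rho_{l+1}+1}\geq e^{y_l-y_{l+1}-o(h)},
\]
by \eqref{gauss} and \eqref{scales}. So $\E|\Xi|\geq e^{cN}$, while there are only $e^{O(N)}$ paths. By \eqref{chernoff}, eventually, for all paths,
\begin{equation}\label{Xi}
 |\Xi|\,D_{l+1}e^{y_{l+1}}\geq D_l\,e^{y_l-o(h)}.
\end{equation}
For each $\xi\in\Xi$,
\[
 \frac{(f_{\omega^0}-f_{\omega^\ell})^2}{n+2}\leq(f_{\omega^0}-f_{\omega^0\xi})^2+(f_{\omega^\ell}-f_{\omega^\ell\xi})^2+\sum_{i<n}(f_{\omega^{t_i}\xi}-f_{\omega^{t_{i+1}}\xi})^2 .
\]
Multiply by $D_{l+1}e^{b+y_{l+1}}$ and sum over $\xi\in\Xi$. The left-hand side is bounded below using \eqref{Xi}. The first two terms on the right contribute at most $e^{C\sqrt N}\cE_{[\omega]}(f)$ by Lemma \ref{Lbulk}, because $b+y_{l+1}=b+u_l\leq S_l$ at both ends. The induction hypothesis applies to each path $(\omega^t\xi)_{t_i\leq t\leq t_{i+1}}$. An edge occurs in at most two of the resulting forms, so the last sum contributes at most $e^{o(h)}\cE_{[\omega]}(f)$.
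\end{proof}

\paragraph{Step 4 -- Escape from a deep trap.}
Let $B(\tau)$ be the set of configurations whose prefix of length $j$ is within distance $2h$ of $\tau$.

\begin{lem}\label{Lescape}
Eventually, every deep $\tau$ has a set $H(\tau)$ of at least $e^{G}$ siblings within distance $2h$ such that, for all $\eta\in H(\tau)$, we have $Y_j(\eta)\geq0$ and
\[
 D_j\,e^{S_{j-1}(\tau)+y_j}(f_\tau-f_\eta)^2\leq e^{o(h)}\cE_{B(\tau)}(f)\quad\text{for all }f.
\]
\end{lem}

\begin{proof}
Call a prefix in $\T_j$ \emph{high} if $Y_j\geq u_j$. Deep prefixes are high by Lemma \ref{Ldeep}(b). Put $R=R_j$, $q=\p(Y_j\geq u_j)$, $V=(N_j/3R)^R$ and $n=\lceil h/R\rceil$, so that $h\leq nR\leq2h$.

If $j<k$, then $\log V\sim RL$ by \eqref{scales}. Moreover, \eqref{Gdef} and \eqref{Rl} give
\[
 -\log q\sim u_j^2/2v_j\sim(1-\eps)^{d+1}RL.
\]
If $j=k$, then $R=1$ and $q=N^{-(1-\eps)^2/2+o(1)}$. Hence
\begin{equation}\label{qV}
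 qV\geq N^{cR}\quad(j<k),\qquad qV\geq N^{1/2+c}\quad(j=k).
\end{equation}
In both cases $qV/(h\log N)\to\infty$.

Let $\eta$ be $\tau$ or a sibling of $\tau$, at distance $iR$ from $\tau$ with $0\leq i<n$. Let $\cV$ be the set of siblings at distance $(i+1)R$ from $\tau$ that can be reached from $\eta$ by a path of length $R$ with $Y_j\geq-K\sqrt N$ at its interior points. The high elements of $\cV$ are the \emph{successors} of $\eta$. By (G2), at each step there are at least $N_j/2-2h\geq N_j/3$ allowed moves away from $\tau$. Each endpoint is reached in at most $R!$ ways, so $|\cV|\geq V$.

The set $\cV$ is determined by the values of $Y_j$ at distances strictly between $iR$ and $(i+1)R$ from $\tau$. By \eqref{chernoff}, the event that $|\cV|\geq V$ but $\eta$ has fewer than $qV/2$ successors therefore has probability at most $e^{-qV/8}$. This event is independent of $\Delta(\tau)$. By \eqref{slack}, the probability that it occurs for some $\tau$ with $\Delta(\tau)\leq h\log N$ and some $\eta$ is at most
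\[
 N^Ce^{h\log N}(N+1)^{2h}e^{-qV/8},
\]
which is summable. So eventually, for every deep $\tau$, each such $\eta$ has at least $qV/2$ successors.

In the other direction, a given prefix can be a successor only of prefixes in a deterministic set, depending on it and on $\tau$, of size at most $\binom{nR}R\leq(en)^R$. By \eqref{chernoff} and a union bound, eventually each of these sets has at most $N^2\max(1,q(en)^R)$ high elements.

Let $H_0=\{\tau\}$, and let $H_{i+1}$ be the set of successors of elements of $H_i$. If $j<k$, then $R\to\infty$ and
\[
 \frac{|H_{i+1}|}{|H_i|}\geq\frac1{2N^2}\min\Big\{qV,\ \Big(\frac{N_j}{3enR}\Big)^R\Big\}\geq N^{cR}.
\]
If $j=k$, the ratio is at least $qV/(2en)\geq N^{c}$. In both cases $H(\tau):=H_n$ has at least $N^{ch}\geq e^G$ elements. Each is joined to $\tau$ by $n$ paths to which Lemma \ref{Lbridge} applies, with $l=j$ and $b=S_{j-1}(\tau)-K\sqrt N$. The Cauchy--Schwarz inequality completes the proof.
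\end{proof}

\paragraph{Step 5 -- Summation over the levels.}
Writing $f(\s)-f_\varnothing$ as a telescoping sum over the prefixes of $\s$, we get
\begin{equation}\label{tele}
 Z_N\Var_{\pi_N}(f)\leq\sum_\s e^{S(\s)}(f(\s)-f_\varnothing)^2\leq k\sum_{j=1}^k\sum_{\tau\in\T_j}Z([\tau])(f_\tau-f_{\tau^-})^2 .
\end{equation}
Fix $j$. By \eqref{ZT} and Lemma \ref{Lbulk}, the prefixes that are not deep contribute at most $e^{\gamma_jN-2G+C\sqrt N}\cE(f)$ to the inner sum.

For deep $\tau$, use $(f_\tau-f_{\tau^-})^2\leq2(f_\tau-f_\eta)^2+2(f_\eta-f_{\eta^-})^2$ and average over $\eta\in H(\tau)$. Since $|H(\tau)|\geq e^{y_j}$, Lemmas \ref{Ldeep}(a) and \ref{Lescape} give
\[
 Z([\tau])(f_\tau-f_{\tau^-})^2\leq e^{\gamma_jN-y_j+o(h)}\Big(\cE_{B(\tau)}(f)+\sum_{\eta\in H(\tau)}D_je^{S_{j-1}(\eta)}(f_\eta-f_{\eta^-})^2\Big).
\]
By Lemma \ref{Ldeep}(c), the sets $B(\tau)$ are disjoint for distinct deep $\tau$, and so are the sets $H(\tau)$. Summing over $\tau$ and using Lemma \ref{Lbulk} once more, we bound the contribution of level $j$ by $e^{\gamma_jN-(1-\eps)G+o(h)}\cE(f)$. Proposition \ref{PropUp} follows from \eqref{var} and \eqref{tele}.\qed

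\section{Proof of Proposition \ref{PropLow}}\label{SecLow}

Fix $j$ and $\delta$, and put $y_*=(1+\delta)G$. We surround a trap by a set of small weight which every escaping path must meet.

If $j=k$, let $R=1$. If $j<k$, let $\eps\in(0,1/2)$ be a small number, to be chosen in terms of $\delta$, with $4k\eps\leq\kappa_j$, and let
\[
 \rho=\lceil4\bt^2N/(\eps h)\rceil,\qquad s_l=\rho^{k-l},\qquad R=3s_j .
\]
In both cases \eqref{scales} applies to $R$.

Fix $\tau\in\T_j$. The \emph{radius} $\rad(\eta)$ of a prefix of length at least $j$ is the distance from its first $j$ levels to $\tau$. Let $\cA=\{\s:1\leq\rad(\s)\leq R\}$. Put $X_l=Y_l$ for $l>j$. Put $X_j=Y_j$ on the siblings of $\tau$, and $X_j=0$ elsewhere. Call $\tau$ \emph{walled} if there is $W\subset\cA$ that meets every path from $[\tau]$ to $\{\rad>R\}$ and satisfies
\begin{equation}\label{wall}
 \sum_{\s\in W}e^{X_j(\s)+\dots+X_k(\s)}\leq2^{k+2}(N+1)^RD_j\,e^{y_*}.
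\end{equation}
This event depends only on the values of $X_j,\dots,X_k$ on $\cA$.

\begin{lem}\label{Lwall}
If $\eps$ is small enough, then $\p(\tau\text{ is walled})\geq e^{-\sqrt N}$ for all large $N$.
\end{lem}

For $j=k$, take $W=\cA$. It suffices that $X_k\leq y_*$ at the $N_k$ siblings adjacent to $\tau$. By \eqref{Gdef} this has probability at least $(1-N^{-(1+\delta)^2/2})^N\geq e^{-\sqrt N}$. In Steps 1--4 we prove the lemma for $j<k$.

\paragraph{Step 1 -- Construction of the wall.}
For $j\leq l\leq k$, an \emph{$l$-peak} is a prefix $\eta\in\T_l$ with $1\leq\rad(\eta)\leq R$ and $X_l(\eta)\geq\eps h$. We say that a configuration \emph{lies on} each of its prefixes. Two configurations or prefixes are \emph{$l$-linked} if their prefixes of length $l$ are within distance $s_l$.

For $l>j$, the connected components of the set of $l$-peaks under $l$-links are the \emph{$l$-clusters}. The \emph{cost} of an $l$-cluster $\cK$ is
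\[
 I(\cK)=(1-\eps)\sum_{\eta\in\cK}\frac{X_l(\eta)^2}{2v_l}.
\]
Let $I_l(\s)$ be the largest cost of a cluster containing a peak $l$-linked to $\s$, or $0$ if there is none. Define
\[
 \Gamma_l=X_l+\sum_{i>l}(X_i-I_i)\quad(j\leq l\leq k),\qquad W=\{\s\in\cA:\Gamma_j(\s)\leq y_*\}.
\]
Note that
\begin{equation}\label{Gamma}
 \Gamma_l=X_l-I_{l+1}+\Gamma_{l+1}.
\end{equation}

There are at most $(N+1)^{2ns_l}$ sets of $n$ prefixes that are connected under $l$-links and $l$-linked to a given $\s$, as one sees by traversing a spanning tree. Also,
\[
 \E\big[e^{(1-\eps)X_l^2/2v_l};\,X_l\geq\eps h\big]\leq\eps^{-1/2}e^{-\eps^3h^2/2v_l}.
\]
For $l>j$ we have $s_l\log N=o(h^2/N)$. Hence, for large $N$,
\[
 \E e^{I_l(\s)}\leq1+\sum_{n\geq1}\Big((N+1)^{2s_l}\eps^{-1/2}e^{-\eps^3h^2/2v_l}\Big)^n\leq2 .
\]
The variables $I_l(\s)$ are independent for different $l$, and $|\cA|\leq(N+1)^RD_j$. The left-hand side of \eqref{wall} is at most $e^{y_*}\sum_{\s\in\cA}\exp(\sum_{l>j}I_l(\s))$. By Markov's inequality, \eqref{wall} holds with probability at least $3/4$. It remains to show that $W$ separates with probability $1-o(1)$.

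\paragraph{Step 2 -- A rough bound on crossings.}
Steps 2 and 3 are deterministic. For $l>j$, an \emph{$l$-summit} is an $l$-peak $\eta$ with $X_l(\eta)>I(\cK)$, where $\cK$ is its cluster. If $\cK$ has $n$ summits and the lowest has height $x\geq\eps h$, then $x>(1-\eps)nx^2/2v_l$. So \emph{each cluster has fewer than $\rho$ summits}.

Call $\s\in\cA$ \emph{$l$-free} if it lies on no $i$-summit with $i>l$. If $\s$ does not lie on an $i$-summit, then $X_i(\s)-I_i(\s)\leq\eps h$. Therefore
\begin{equation}\label{free}
 \Gamma_l(\s)\leq X_l(\s)+(k-l)\eps h\qquad\text{if $\s$ is $l$-free}.
\end{equation}

\begin{lem}\label{Lrough}
Let $j<l\leq k$. If a path in $\cA$ has no $l$-free interior point, then its ends are $l$-linked.
\end{lem}

\begin{proof}
Every point is $k$-free, so for $l=k$ the path has at most one edge. Assume the claim for $l$, and take a path with no $(l-1)$-free interior point. List its ends and its $l$-free interior points in order. Consecutive entries are $l$-linked. The interior entries lie on $l$-summits, which thus belong to one cluster and are fewer than $\rho$ in number. After erasing repetitions, the prefixes of length $l$ of the two ends are joined by at most $\rho$ links. Their distance is at most $\rho s_l=s_{l-1}$.
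\end{proof}

\paragraph{Step 3 -- A sharp bound on crossings.}
For $j\leq l<k$, an \emph{$l$-exit} is an $(l+1)$-free configuration that does not lie on an $(l+1)$-peak. An \emph{$l$-run} is a path in $\cA$ in which no point, except possibly the last, is an $l$-exit. The \emph{marks} of an $l$-run are its $(l+1)$-free points other than the last point.

Marks lie on $(l+1)$-peaks. By Lemma \ref{Lrough}, consecutive marks are $(l+1)$-linked, and if there is a mark, then every point of the run is $(l+1)$-linked to one. In that case there is a single $(l+1)$-cluster $\cK$ such that
\begin{equation}\label{onecluster}
 \text{all $(l+1)$-peaks visited by the run are in }\cK,\quad\text{and}\quad I_{l+1}\geq I(\cK)\text{ on the run}.
\end{equation}
If there is no mark, any two points of the run are $(l+1)$-linked.

\begin{lem}\label{Lsharp}
The following holds for large $N$, with $C$ independent of $\eps$. Let $j\leq l\leq k$ and $G-(l-j)\eps h\leq y\leq2^{l-j+1}G$. Let $\omega$ be a path in $\cA$, from radius $r$ to radius $r'\geq r$, on which $\Gamma_l>y$. Let $\nu$ be the number of distinct $l$-peaks with radius in $[r,r']$ that it visits, and let $Q_l$ be the sum of $X_l^2$ over these peaks.
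\begin{itemize}
\item[(i)] If $l<k$ and $\omega$ is an $l$-run, then $r'-r\leq(\rho+\nu+1)s_{l+1}$.
\item[(ii)] If in addition its last point $\s$ is an $l$-exit, then $\s$ lies on an $l$-peak, and
\[
 r'-r\leq(1+C\eps)\Lambda_l(y)X_l(\s)^2+C(\nu+1)s_{l+1}.
\]
\item[(iii)] If $l>j$, then $r'-r\leq(1+C\eps)\Lambda_l(y)Q_l+Cs_l$.
\end{itemize}
\end{lem}

\begin{proof}
The choice of $\eps$ ensures that $y-k\eps h\geq G/2\geq\eps h$.

\emph{Proof of (i).} A mark that does not lie on an $(l+1)$-summit is $l$-free, so it lies on an $l$-peak by \eqref{free}. By \eqref{onecluster}, the marks therefore occupy at most $\rho+\nu$ radii in $[r,r']$. Along the sequence formed by the first point, the marks and the last point, the radius changes by at most $s_{l+1}$ at each step. This proves (i).

We prove (ii) and (iii) by downward induction on $l$. For $l=k$, every point of $\omega$ is a $k$-peak with $X_k>y$. Thus $Q_k\geq(r'-r)y^2$, which is (iii).

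\emph{From (iii) for $l+1$ to (ii) for $l$.} Let $I=I(\cK)$ with $\cK$ as in \eqref{onecluster}, or $I=0$ if there is no mark. At the exit $\s$, \eqref{Gamma} and \eqref{free} give
\begin{equation}\label{exit}
 X_l(\s)>y+I-k\eps h .
\end{equation}
So $\s$ lies on an $l$-peak. If there is no mark, then $r'-r\leq s_{l+1}$ and we are done. Otherwise set
\[
 y'=y-\eps h,\qquad z=y'+I,\qquad z'=\min(z,2y').
\]
Remove from $[r,r']$ the radii of the visited $l$-peaks. At most $\nu+1$ integer intervals remain. Each is crossed by a subpath whose radius stays in that interval. On such a subpath $X_l<\eps h$, so $\Gamma_{l+1}>z\geq z'$ by \eqref{Gamma} and \eqref{onecluster}.

Apply (iii) for $l+1$, with $z'$, to each of these subpaths. The intervals are disjoint, and all the $(l+1)$-peaks involved belong to $\cK$. So the quantities $Q_{l+1}$ add up to at most $2v_{l+1}I/(1-\eps)$, and
\[
 r'-r\leq(1+C\eps)\,2v_{l+1}(z-y')\Lambda_{l+1}(z')+C(\nu+1)s_{l+1}.
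\]
The function $w\mapsto(w-y')/w^2$ decreases for $w\geq2y'$, so $(z-y')/z^2\leq(z'-y')/z'^2$. By \eqref{rec},
\[
 2v_{l+1}(z-y')\Lambda_{l+1}(z')\leq z^2\Lambda_l(y').
\]
Finally, $\Lambda_l(y')\leq(1+C\eps)\Lambda_l(y)$, and $z\leq(1+C\eps)X_l(\s)$ by \eqref{exit}. This proves (ii).

\emph{From (i) and (ii) for $l$ to (iii) for $l$.} Passing to a subpath, we may assume that the radius stays in $[r,r']$. Put $r_0=r$. Given $r_i<r'$, follow $\omega$ from the point just after its last visit to radius $r_i$. Stop at the first $l$-exit, or at the end of $\omega$ if there is none. This is an $l$-run from radius $r_i+1$ to some radius $r_{i+1}>r_i$. Continue until $r_i=r'$.

The intervals $(r_i,r_{i+1}]$ are disjoint. Every run, except possibly the last, ends at an exit, and these exits lie on distinct $l$-peaks. In particular there are at most $\nu+1$ runs. Apply (ii) to the runs that end at an exit, and (i) to the remaining one, if any. Summing,
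\[
 r'-r\leq(1+C\eps)\Lambda_l(y)Q_l+C(\nu+1)s_{l+1}+s_l .
\]
Now $\nu\leq Q_l/(\eps h)^2$. Moreover $s_{l+1}/(\eps h)^2=o(\Lambda_l(y))$, because $\Lambda_l(y)\asymp(N/h)^{k-l}h^{-2}$. This proves (iii).
\end{proof}

\paragraph{Step 4 -- The wall separates.}
Let $\nu_0=\lceil\log N\rceil$ and $\bar r=(\eps h)^2/(2(1+\eps)v_jL)$, so that $\bar r\asymp R$. With probability $1-o(1)$, the following hold.
\begin{itemize}
\item[(W1)] Every $j$-peak $\eta$ satisfies $\rad(\eta)\geq\bar r$ and $X_j(\eta)^2\leq2(1+\eps)v_jL\,\rad(\eta)$.
\item[(W2)] No set of at most $\rho+\nu_0$ prefixes in $\T_j$, connected by steps of length at most $s_{j+1}$, contains $\nu_0$ distinct $j$-peaks.
\end{itemize}
Indeed, for $\bar r\leq r\leq R\vee\bar r$, the ball of radius $r$ in $\T_j$ has at most $(eN/r)^r=e^{(1+o(1))rL}$ points, by \eqref{scales}. Each has $X_j^2\geq2(1+\eps)v_jLr$ and $X_j>0$ with probability at most $e^{-(1+\eps)rL}$. A union bound over $r=\bar r$ and the larger integers $r\leq R$ gives (W1). For (W2), there are at most $(N+1)^{R+4\rho s_{j+1}}4^{\rho}=e^{O(h^2/N)}$ ways to choose such a set, meeting the ball of radius $R$, together with $\nu_0$ of its elements. These elements are all peaks with probability at most $e^{-\nu_0\eps^2h^2/2v_j}$.

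Assume (W1) and (W2), and suppose that a path from $[\tau]$ to $\{\rad>R\}$ avoids $W$. It contains a subpath in $\cA$, from radius $1$ to radius $R$, on which $\Gamma_j>y_*$. Stop this subpath at its first $j$-exit, if there is one. We obtain a $j$-run $\omega$.

This run visits fewer than $\nu_0$ distinct $j$-peaks. Otherwise, stop it when it first visits the $\nu_0$-th one. As in the proof of Lemma \ref{Lsharp}(i), each mark lies on one of these peaks or on one of fewer than $\rho$ summits of level $j+1$. The $\nu_0$ peaks and the prefixes of length $j$ of the marks then form a set that violates (W2).

If $\omega$ ends at radius $R$, Lemma \ref{Lsharp}(i) gives $R-1\leq(\rho+\nu_0)s_{j+1}\leq2s_j$, which is false. So $\omega$ ends at a $j$-exit $\s$. By Lemma \ref{Lsharp}(ii), (W1) and \eqref{Gdef},
\[
 \rad(\s)\leq(1+C\eps)\,2v_jL\,\Lambda_j(y_*)\,\rad(\s)+C\nu_0s_{j+1}
 =\frac{1+C\eps}{(1+\delta)^{d+1}}\,\rad(\s)+o(R).
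\]
Here $C$ does not depend on $\eps$, and $\rad(\s)\geq\bar r\asymp R$. If $\eps$ is small in terms of $\delta$, this is a contradiction for large $N$. So $\tau$ is walled with probability at least $3/4-o(1)$, and Lemma \ref{Lwall} is proved.

\paragraph{Step 5 -- Selection of two traps.}
Now let $j\leq k$ be arbitrary. Choose a maximizer $x$ of $\Theta_j$ on $\Psi_k$ with nonnegative coordinates and $x_l=0$ for $l<j$. Let $m$ attain the minimum in \eqref{Theta} at $x$. Comparing $m$ with $m'$ gives
\begin{equation}\label{tail}
 \sum_{l=m+1}^{m'}x_l^2\leq\bs^2(P_{m'}-P_m)\qquad\text{for all }m'>m.
\end{equation}
Put $t=h\log N$ and $\theta=hN^{-1}(\log N)^{-1/4}$. Then
\begin{equation}\label{theta}
 \sqrt N+R\log N+t^2/N=o(\theta N),\qquad\theta N=o(h).
\end{equation}

For $l\leq j$, let $\cC_l\subset\Sg_{N_l}$ be a maximal set with pairwise distances greater than $2R$, so that $|\cC_l|\geq2^{N_l}(N+1)^{-2R}$. Split $\cC_1$ into two parts whose sizes differ by at most one, and for the moment keep only one of them. Consider the tree of prefixes whose $l$-th level belongs to $\cC_l$ for $l\leq j$. We \emph{accept} a vertex $\eta\in\T_l$ of this tree under the following conditions.
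\begin{itemize}
\item For $l<j$: $Y_l(\eta)\geq2t$, and $Y_l\leq t$ at all other prefixes within distance $R$ of $\eta$.
\item For $l=j$: $E^{(j)}_\eta\geq(1-\theta)x_jN$, $\eta$ is walled, and $Y_j\leq t$ at all prefixes within distance $R$ of $\eta$ whose parent is not $\eta^-$.
\item For $l>j$: $E^{(l)}_\eta\geq(1-\theta)x_lN$.
\end{itemize}
Different vertices involve disjoint sets of Gaussian variables, and so do the different conditions at one vertex. The conditions ``$Y_l\leq t$'' hold with probability $1-o(1)$, since $R\log N=o(t^2/N)$. By Lemma \ref{Lwall}, \eqref{gauss} and \eqref{theta}, the vertices are thus accepted independently, with probability at least $\exp(-N(1-\theta)^2x_l^2/2-o(\theta N))$ at depth $l$.

Apply \eqref{chernoff} successively at the depths $l=1,\dots,m$. Since $x\in\Psi_k$, eventually the number of vertices of depth $l$ that are accepted together with all their ancestors is at least
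\[
 \exp\Big(\frac N2\Big(\bs^2P_l-(1-\theta)^2\sum_{i\leq l}x_i^2\Big)-o(\theta N)\Big)\geq e^{c\theta N}.
\]
Let $\eta$ be the first such vertex of depth $m$, in a fixed order, and let $\tau$ be its prefix of length $j$. The variables strictly below $\eta$ are independent of this choice. By \eqref{tail}, the same argument applies to the subtree of $\eta$. Eventually it yields at least
\[
 \exp\Big(\frac N2\sum_{l>m}(\bs^2p_l-x_l^2)-o(\theta N)\Big)
\]
configurations in $[\eta]$ all of whose prefixes are accepted. Each has $S\geq S_{j-1}(\tau)+(1-\theta)N\langle\fm,x\rangle$. Hence, by \eqref{Theta},
\begin{equation}\label{mass}
 Z([\tau])\geq D_j\,e^{S_{j-1}(\tau)+\gamma_jN-o(h)}.
\end{equation}

We claim that $S\leq S_{j-1}(\tau)+X_j+\dots+X_k$ on the annulus $\cA$ of $\tau$. Equality holds if $\s\in\cA$ first differs from $\tau$ at level $j$. If it first differs at a level $i<j$, then $X_j(\s)=0$ and
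\[
 S_j(\s)-S_{j-1}(\tau)\leq(j-i+1)t-2(j-i)t\leq0 .
\]
So, by \eqref{wall} and \eqref{mass}, the wall $W$ of $\tau$ satisfies
\[
 Z(W)\leq e^{-\gamma_jN+y_*+o(h)}Z([\tau]).
\]

Let $U$ be the set of configurations that can be reached from $[\tau]$ without meeting $W$. It contains $[\tau]$ and is contained in $\{\rad\leq R\}$. Every edge leaving $U$ ends in $W$, so $\cE(\mathbf 1_U)\leq NZ(W)$.

The other part of $\cC_1$ gives a second trap, at distance greater than $2R$ from $\tau$, with the same properties. The two sets $U$ are disjoint, so one of them has $\pi_N(U)\leq1/2$. Taking its indicator in \eqref{var}, we conclude that
\[
 \lambda_N\leq\frac{2Z(W)}{Z([\tau])}\leq e^{-\gamma_jN+(1+\delta)G+o(h)}.
\]
This proves Proposition \ref{PropLow}.\qed

\appendix
\section{Appendix}

We used the following standard bounds. If $Y$ is a centered Gaussian variable of variance $v$ and $u\geq0$, then
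\begin{equation}\label{gauss}
 \frac{c}{1+u/\sqrt v}\,e^{-u^2/2v}\leq\p(Y\geq u)\leq e^{-u^2/2v}.
\end{equation}
If $B$ is binomial with mean $\mu$, then
\begin{equation}\label{chernoff}
 \p(B\leq\mu/2)\leq e^{-\mu/8},\qquad\p(B\geq t)\leq e^{-t}\quad\text{for }t\geq e^2\mu .
\end{equation}

\begin{lem}\label{Lvar}
No maximizer of $\Theta_j$ on $\Psi_k$ has $x_j=0$. If $k\geq2$, then $\gamma_j<\langle\fm,\fw\rangle$ for every $j$. Moreover, \eqref{explicit} holds.
\end{lem}

\begin{proof}
Let $x\in\Psi_k$ have $x_i=0$, and let $e_i$ be the $i$-th unit vector. For small $t>0$, the point
\[
 \big(1-t^2/(\bs^2p_1)\big)^{1/2}x+te_i
\]
belongs to $\Psi_k$. Moving to it changes $\Theta_i$, and also $\langle\fm,\cdot\rangle$, by $\fm_it+O(t^2)$. This proves the first claim. It also shows that no maximizer of $\langle\fm,\cdot\rangle$ has a zero coordinate.

Let $x$ maximize $\Theta_j$, with nonnegative coordinates and $x_l=0$ for $l<j$. Then $\Theta_j(x)\leq\langle\fm,x\rangle\leq\langle\fm,\fw\rangle$. Equality in the first inequality forces $x_l=0$ for all $l>j$. If $k\geq2$, then $x$ has a zero coordinate in that case, and the second inequality is strict.

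For \eqref{explicit}, let $m$ be the largest index attaining the minimum in \eqref{Theta} at $x$. Then the inequalities \eqref{tail} are strict, and hence so are the constraints of $\Psi_k$ with index greater than $m$. The coordinates $x_l$ with $l>m$ can thus be varied freely near their values, and maximality gives $x_l=\bt\sqrt{a_l}$. So $m$ is admissible, and $\gamma_j$ is at most the corresponding term of \eqref{explicit}. Conversely, let $m\geq j$ be admissible. Take a maximizer for $M_{j,m}$ and reset its coordinates with $l>m$ to $\bt\sqrt{a_l}$. The resulting point lies in $\Psi_k$, and $\Theta_j$ there is at least that term.
\end{proof}

\end{document}
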